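\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\newtheorem*{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ur}{\mathrm{ur}}
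\newcommand{\alg}{\mathrm{alg}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{On the logarithmic growth of solutions of $p$-adic differential equations in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to bounded factors and for all polyradii, the Gauss norms of the solutions of an integrable $p$-adic differential system with Frobenius structure on an open unit polydisc, and we classify the growth types that occur. We prove both parts of Chiarellotto-Tsuzuki's conjecture in any number of variables, together with a formula for the log-growth filtration that needs no purity hypothesis. As an application, the log-growth polygon of a convergent $F$-isocrystal on a smooth variety is semicontinuous and jumps exactly where its Frobenius polygon does.
\end{abstract}

\tableofcontents

\section{Introduction}

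Let $K$ be a complete discretely valued field of characteristic $(0,p)$, and let
\[
\frac{\partial Y}{\partial x_i}=G_iY\qquad(1\le i\le d)
\]
be an integrable linear system whose coefficients are bounded analytic functions on the open unit polydisc over $K$. When the system has a Frobenius structure, its formal solutions converge on the whole polydisc. We ask for the size of a solution near the boundary, that is, for the behavior of its Gauss norm $|Y|_r$ on $|x_i|=e^{-r_i}$ as some or all of the $r_i$ tend to $0$. A solution is said to have log-growth $\lambda$ if $|Y|_{(r,\dots,r)}=O(r^{-\lambda})$. This condition defines an increasing filtration $\Sol_\bullet$ of the solution space.

For $d=1$ the question goes back to Dwork (\cite{Dwo}). In the case of the Legendre family, he also found how $\Sol_\bullet$ depends on the residue disc: it is governed by the Frobenius slopes of the fiber (\cite{book}). The one-variable theory has since been completed in the following steps.

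\begin{itemize}
\item Chiarellotto and Tsuzuki conjecture in \cite{CT,CT2} that $\Sol_\bullet$ has rational breaks and is right continuous, and that it is a shift of the Frobenius slope filtration when the equation is \emph{pure of bounded quotient} (PBQ). They settle rank $2$ and the generic version, and they construct a filtration with PBQ graded pieces.
\item Ohkubo proves the rationality and the right continuity in \cite{Ohk}, and the comparison when there are at most two generic slopes. In \cite{Ohk2} he proves the full conjecture, its converse, and the semicontinuity of the log-growth polygon, also over the bounded Robba ring.
\item Tsuzuki globalizes the PBQ filtration to overconvergent $F$-isocrystals on curves (\cite[Theorem~3.27]{Tsu}). D'Addezio extends this filtration, in dual form, to overconvergent $F$-isocrystals on smooth varieties (\cite[Corollary~5.4.2]{DAd}).
\end{itemize}

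The growth theorems in this list concern discs. On a polydisc, the radii can approach $1$ at unrelated speeds, and one exponent no longer describes a solution. For instance,
\[
|\log(1+x_1)^2+\log(1+x_1x_2)^3|_r\asymp\max\{r_1^{-2},(r_1+r_2)^{-3}\},
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants. We show that this example is typical.

\begin{mthm}[Theorems~\ref{thm:diag} and \ref{thm:all}]
Let $d\ge1$, and assume that the system has a Frobenius structure.
\begin{enumerate}
\item For every non-zero component $y$ of a solution, there is a finite set $\mathcal{C}$ of families $c=(c_I)$ of non-negative rational numbers such that
\[
|y|_r\asymp\max_{c\in\mathcal{C}}\prod_{\emptyset\ne I\subset\{1,\dots,d\}}\Bigl(\sum_{i\in I}r_i\Bigr)^{-c_I}\qquad\text{uniformly for }r\in(0,1]^d.
\]
Every function of this form occurs.
\item Both parts of Chiarellotto-Tsuzuki's conjecture hold in $d$ variables, and the PBQ condition is necessary for the second part.
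\end{enumerate}
\end{mthm}

The exponents are computed from Frobenius slopes, with no PBQ assumption (Propositions~\ref{prop:diag} and \ref{prop:box}). The main theorem of \cite{Ohk} follows from the case $d=1$ of (i). For general $d$, its counterpart is that the set of $\bm\lambda\in\R^d$ with $|y|_r=O(\prod r_i^{-\lambda_i})$ is a closed rational polyhedron. Growth conditions with one exponent for each variable are the ones used for $p$-adic distributions in several variables (see \cite{FO}).

We also describe the variation of the log-growth polygon over the points of a smooth variety of any dimension (Theorem~\ref{thm:global}), and we allow nilpotent singularities along the coordinate hyperplanes (\S~\ref{subsec:nil}). We do not treat polyannuli. The appendix shows that the valuation has to be discrete: over $\mathbb{C}_p$, the rationality fails already for $d=1$ and rank $2$.

\subsection*{Strategy of proof}

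The proofs in \cite{Ohk,Ohk2} pass to extensions of the Robba ring, where one finds suitable cyclic vectors or Frobenius eigenvectors. We work with lattices over the original ring instead. Let $M$ be the module underlying the system. Each $g\in M$ is uniquely a sum $\sum_ix^i\varphi(\psi_i g)$ with $i\in\{0,\dots,q-1\}^d$. For a lattice $L$, put $\Psi L=\sum_i\psi_i(L)$. Up to a Frobenius twist, dividing $r$ by $q$ has the same effect on the norm of a solution as replacing $L$ by $\Psi L$. Reading growth from such Cartier operators is a familiar idea for regular sequences (\cite{Coo}).

The key result is Theorem~\ref{thm:lattice}. It says that, up to powers of $p$ bounded independently of $k$,
\[
\Psi^kL=\sum_\mu q^{-k\mu}L_\mu,
\]
where $\mu$ runs over the generic Frobenius slopes and $L_\mu$ is a fixed lattice in a canonical submodule $P^\mu M$. Its proof uses Gabber's stabilization argument for Cartier modules (\cite[Lemma~13.1]{Gab}, see also \cite{BB}). The lattices obtained on the way resemble Colmez's $D^\sharp$ (\cite{Col}).

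We use this formula in two ways. It commutes with base change, and this links the special and the generic polydisc (\S\S~\ref{sec:diag}, \ref{sec:global}). It can also be reduced modulo $x_d$ and applied again in fewer variables. No cancellation can occur in a sum of lattices, so the iteration gives lower bounds as well as upper bounds (\S~\ref{sec:all}).

\section{Summary of notation}

\subsection{Coefficient rings}

\begin{itemize}
\item[$K$]: a complete discretely valued field of characteristic $(0,p)$, with integer ring $\OO_K$, uniformizer $\pi$, residue field $k_K$, and $|p|=p^{-1}$.
\item[$\sigma$]: an isometric endomorphism of $K$ inducing the $q$-th power on $k_K$, where $q>1$ is a power of $p$.
\item[$K^{\sigma,\ur}$]: the completed maximal unramified extension of $\varinjlim_\sigma K$, with its extension of $\sigma$. It has uniformizer $\pi$ and residue field $k_K^{\alg}$.
\item[$q^aL$]: the module $\pi^{\lceil a\cdot\mathrm{ord}_\pi q\rceil}L$, for $a\in\R$ and an $\OO_K$-submodule $L$ of a $K$-vector space.
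\item[$\sim$]: for two families of such submodules, $L_k\sim L_k'$ means that $\pi^cL_k\subset L'_k\subset\pi^{-c}L_k$ for some $c$ independent of $k$.
\end{itemize}

\subsection{Various rings of functions}

\begin{itemize}
\item[$x$]: the variables $(x_1,\dots,x_d)$. We put $\partial_i=\partial/\partial x_i$ and $\partial^{[n]}=\partial^n/n!$ for $n\in\N^d$, where $0\in\N$.
\item[$|\cdot|_r$]: the Gauss norm $|\sum a_nx^n|_r=\sup|a_n|e^{-n\cdot r}$, for $r\in\R_{>0}^d$. A real number $r$ stands for $(r,\dots,r)$. The symbols $O$ and $\asymp$ refer to the range $0<r_i\le1$.
\item[$r_I$]: the sum $\sum_{i\in I}r_i$. The letters $I,J$ denote non-empty subsets of $\{1,\dots,d\}$.
\item[$K\{x\}$]: the ring of $y\in K\ps x$ with $|y|_r<\infty$ for all $r$.
\item[{$K\ps x_0$}]: the ring $\OO_K\ps x[p^{-1}]$ of bounded functions.
\item[$\E$]: the completion of $\mathrm{Frac}\,\OO_K\ps x$ for the $\pi$-adic valuation.
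\item[$\sigma$]: an extension of $\sigma$ to $\OO_K\ps x$ with $\sigma(x_i)\equiv x_i^q\bmod\pi$. It acts on the three rings above. The extension with $x_i\mapsto x_i^q$ is denoted by $\sigma_0$.
\item[$\tau$]: the expansion $\E\to\E\ps z_0$, $a\mapsto\sum_n\partial^{[n]}(a)z^n$, on the generic polydisc with coordinates $z=(z_1,\dots,z_d)$. It takes $\partial_i$ to $\partial/\partial z_i$, and it commutes with $\sigma$ if we put $\sigma(z_i)=\tau(\sigma(x_i))-\sigma(x_i)$.
\end{itemize}

\subsection{Filtration and Newton polygon}

For a filtration indexed by $\R$, the indices $\lambda+$ and $\lambda-$ denote its values just to the right and just to the left of $\lambda$. If these differ, then $\lambda$ is a break, and the difference of their ranks is its multiplicity. A filtration is rational if its breaks are rational, and right continuous if its values at $\lambda$ and $\lambda+$ always agree. The Newton polygon of a finite multiset of real numbers is the convex polygon starting at $(0,0)$ with these slopes.

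\section{Log-growth filtration and main theorems}

\subsection{$\sigma$-modules}

A $\sigma$-module over a ring with an endomorphism $\sigma$ is a finite projective module $M$ with a $\sigma$-semilinear map $\varphi$ whose linearization $\sigma^*M\to M$ is bijective.

A $\sigma$-module $V$ over $K$ has an increasing slope filtration $S_\bullet(V)$ with rational breaks, normalized so that $\varphi(v)=q^sv$ has slope $s$ (\cite[\S~2]{CT}, \cite[Chapter~14]{pde}). It commutes with extension of $K$, and slope multisets are additive in exact sequences. If $k_K$ is perfect, then $V$ is the direct sum of its pure parts $V_s$, functorially in $V$. A lattice $L$ of $V_s$ satisfies $\varphi^k(L)\sim q^{ks}L$ for $k\in\Z$. Hence, for any norm on $V$ and any non-zero $v=\sum v_s$,
\begin{equation}\label{eq:DM}
|\varphi^{-k}(v)|\asymp\max\{q^{ks};v_s\ne0\}\qquad(k\in\N).
\end{equation}

Let $M$ be a $\sigma$-module over $K\ps x_0$. Its generic slopes are the slopes of $M_\E=\E\otimes M$. If $M\neq0$, the highest one is denoted by $\lmax(M)$. A lattice of $M$ is a finitely generated $\OO_K\ps x$-submodule $L$ with $L[p^{-1}]=M$. We put $M_0=M/(x_1,\dots,x_d)M$.

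\subsection{Log-growth filtration}

A $(\sigma,\nabla)$-module over $K\ps x_0$ is a $\sigma$-module $M$ with commuting $K$-linear operators $\partial_1,\dots,\partial_d$ that satisfy the Leibniz rule and $\partial_i\varphi=\sum_j\partial_i(\sigma(x_j))\varphi\partial_j$. A solution of $M$ is a $K\ps x_0$-linear map $f:M\to K\ps x$ commuting with the $\partial_i$. The series $f(g)$, for $g\in M$, are its components. Reduction modulo $x$ identifies the space $\Sol(M)$ of solutions with the dual $M_0^\vee$. The solution with initial value $\ell$ is
\begin{equation}\label{eq:Taylor}
g\mapsto\sum_n\ell(\partial^{[n]}g\bmod x)x^n.
\end{equation}
In particular, $\Sol$ is an exact functor. The next two lemmas are well known, the first one being Dwork's trick.

\begin{lem}\label{lem:Dwork}
For a lattice $L$ and $g\in M$, we have $\partial^{[n]}g\in\pi^{-o(|n|)}L$. Hence all solutions take values in $K\{x\}$.
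\end{lem}
\begin{proof}
Let $e$ be a basis of $M_\E$, written as a column. Write $\varphi(e)=Ae$ and $\sum_n\partial^{[n]}(e)z^n=Ue$. The matrix $U$ over $\E\ps z$ converges on some polydisc $|z|<\eta$, since its coefficients grow at most exponentially. The relation between $\varphi$ and the $\partial_i$ gives $U=\tau(A^{-1})\sigma(U)A$. As $|\sigma(z)|\le\max\{|z|^q,|\pi||z|\}$, we may replace any $\eta<1$ by $\min\{\eta^{1/q},\eta/|\pi|\}$. By iteration, $U$ converges for $|z|<1$. Finally, the intersection of $M$ with the $\OO_\E$-span of $e$ is a lattice, because $M$ is projective and $\OO_\E\cap K\ps x_0=\OO_K\ps x$.
\end{proof}

The rule $(\varphi f)(\varphi g)=\sigma(f(g))$ now makes $\Sol(M)$ a $\sigma$-module over $K$.

\begin{lem}\label{lem:change}
The module with connection underlying $M$ also underlies a $(\sigma_0,\nabla)$-module.
\end{lem}
\begin{proof}
Put $\varphi_0(g)=\sum_n(\sigma_0(x)-\sigma(x))^n\varphi(\partial^{[n]}g)$, which converges by Lemma~\ref{lem:Dwork}. Taylor's formula gives $(\varphi f)(\varphi_0g)=\sigma_0(f(g))$ for all $f\in\Sol(M)$. The maps $\varphi f$ separate the elements of $M$. By applying them, we see that $\varphi_0$ is $\sigma_0$-semilinear, that it is compatible with the $\partial_i$, and that $\varphi(g)=\sum_n(\sigma(x)-\sigma_0(x))^n\varphi_0(\partial^{[n]}g)$. The last series converges in the submodule generated by $\varphi_0(M)$. So the linearization of $\varphi_0$ is surjective, hence bijective.
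\end{proof}

For $f\in\Sol(M)$, we put $|f|_r=|f(L)|_r=\sup_{g\in L}|f(g)|_r$. Up to $\asymp$, this does not depend on the lattice $L$.

\begin{dfn}
For $\lambda\in\R$ and $\bm\lambda=(\lambda_1,\dots,\lambda_d)\in\R^d$, we put
\begin{align*}
\Sol_\lambda(M)&=\{f\in\Sol(M);|f|_{(r,\dots,r)}=O(r^{-\lambda})\},\\
\Sol_{\bm\lambda}(M)&=\{f\in\Sol(M);|f|_{(r_1,\dots,r_d)}=O(r_1^{-\lambda_1}\cdots r_d^{-\lambda_d})\}.
\end{align*}
We say that $M$ is PBQ if the space $\Sol_0(\tau^*M)$ of bounded solutions on the generic polydisc is pure as a $\sigma$-module over $\E$.
\end{dfn}

For $d=1$, the space $\Sol_0(\tau^*M)$ is dual to the bounded quotient of $M_\E$, so this is the PBQ condition of \cite{CT2}.

\subsection{Main theorems}

In the first two theorems, $M$ is a non-zero $(\sigma,\nabla)$-module over $K\ps x_0$.

\begin{thm}[Chiarellotto-Tsuzuki's conjecture in $d$ variables]\label{thm:diag}
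\leavevmode
\begin{enumerate}
\item The filtration $\{\Sol_\lambda(M)\}_{\lambda\in\R}$ is rational and right continuous.
\item We have $\Sol_\lambda(M)=S_{\lambda-\lmax(M)}(\Sol(M))$ for all $\lambda\in\R$ if and only if $M$ is PBQ.
\item If $k_K$ is perfect, then for all $\lambda\in\R$,
\[
\Sol_\lambda(M)=\sum_QS_{\lambda-\lmax(Q)}(\Sol(Q)),
\]
where $Q$ runs over the non-zero quotient $(\sigma,\nabla)$-modules of $M$.
\end{enumerate}
\end{thm}

For $d=1$, parts (i) and (ii) are the theorems of \cite{Ohk} and \cite{Ohk2}. Our proof does not use them.

Let $M_I$ and $f_I$ be obtained from $M$ and from a solution $f$ by setting $x_i=0$ for $i\notin I$. The map $f\mapsto f_I$ identifies $\Sol(M)$ with $\Sol(M_I)$.

\begin{thm}[Growth for all polyradii]\label{thm:all}
\leavevmode
\begin{enumerate}
\item Let $y$ be a non-zero solution of $M$, or a non-zero component of a solution. There is a non-empty finite set $\mathcal{C}$ of families $c=(c_I)_I$ in $\Q_{\ge0}$ such that
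\begin{equation}\label{eq:shape}
|y|_r\asymp\max_{c\in\mathcal{C}}\prod_Ir_I^{-c_I}\qquad(r\in(0,1]^d).
\end{equation}
\item For every such $\mathcal{C}$, some component of a solution of some $(\sigma_0,\nabla)$-module over $K\ps x_0$ satisfies \eqref{eq:shape}.
\item For all $\bm\lambda\in\R^d$, we have $\Sol_{\bm\lambda}(M)=\bigcap_I\Sol_{\sum_{i\in I}\lambda_i}(M_I)$.
\end{enumerate}
\end{thm}

In general one cannot sharpen \eqref{eq:shape} to the convergence of the ratio: $r|\log(1+x)|_r$ has no limit as $r\to0$.

For the last theorem, assume that $k_K$ is perfect. Let $\M$ be a non-zero convergent $F$-isocrystal on $X/K$, where $X$ is a smooth connected variety over $k_K$. For a point $\xi\in X$, closed or not, let $M_\xi$ be the restriction of $\M$ to the residue polydisc at $\xi$ (Construction~\ref{const:disc}). Let $\NP_{\log}(\xi)$ be the Newton polygon of the breaks of $\Sol_\bullet(M_\xi)$, and let $\NP_F(\xi)$ be that of the Frobenius slopes of $\M$ at $\xi$.

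\begin{thm}[Variation of the log-growth polygon]\label{thm:global}
\leavevmode
\begin{enumerate}
\item There is a finite decreasing filtration $F^\bullet\M$ by sub-$F$-isocrystals with the following property. For every $\xi$, the slopes of $\NP_{\log}(\xi)$ are the numbers $\mu-a$, where $\mu$ runs over the breaks of $F^\bullet\M$ and $a$ over the Frobenius slopes of $\gr^\mu\M$ at $\xi$, with multiplicities.
\item If $\xi'$ is a specialization of $\xi$, then $\NP_{\log}(\xi')$ lies on or above $\NP_{\log}(\xi)$, with the same endpoints. They are equal if and only if $\NP_F(\xi')=\NP_F(\xi)$.
\item The function $\NP_{\log}$ is constructible. The locus where it differs from its generic value is empty or closed of pure codimension one.
\item If $\M$ is irreducible, then $M_\xi$ is PBQ for every $\xi$.
\end{enumerate}
\end{thm}

\begin{assumption}\label{ass:perf}
In \S\S~\ref{sec:lattice}--\ref{sec:global}, the field $k_K$ is perfect.
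\end{assumption}

This loses nothing. Indeed, let $K'/K$ be a complete extension, and let $b_1,\dots,b_n\in K'$ be linearly independent over $K$. All norms on their $K$-span are equivalent, so $|\sum b_jy_j|_r\asymp\max|y_j|_r$ for $y_j\in K\{x\}$. Therefore $\Sol_\lambda$ and $\Sol_{\bm\lambda}$ commute with extension of $K$, as do slope filtrations. The same argument over $\E$ shows that the PBQ condition is unaffected. So we may replace $K$ by $K^{\sigma,\ur}$.

\section{Cartier operators on lattices}\label{sec:lattice}

\subsection{Frames}

\begin{dfn}
Put $\Delta=\{0,\dots,q-1\}^d$. A \emph{frame} consists of
\begin{itemize}
\item a noetherian, flat, $\pi$-adically complete $\OO_K$-algebra $R$ such that $R/\pi R$ is a domain;
\item an extension of $\sigma$ to $R$ lifting the $q$-th power map of $R/\pi R$;
\item elements $t_1,\dots,t_d\in R$ such that every element of $R$ is uniquely of the form $\sum_{i\in\Delta}t^i\sigma(a_i)$ with $a_i\in R$.
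\end{itemize}
We put $B=R[p^{-1}]$ and write $\E$ for the $\pi$-adic completion of $\mathrm{Frac}\,R$. A morphism of frames is a $\sigma$-equivariant homomorphism $R\to R'$ with $t_i\mapsto t_i'$, over an extension $K\subset K'$ with the same uniformizer.
\end{dfn}

The condition on the $t_i$ can be checked modulo $\pi$. Thus the following are frames:
\begin{itemize}
\item[(a)] $\OO_K\ps x$, with any $\sigma$ and any $t_i\in x_i+\OO_K$;
\item[(b)] the $\pi$-adic completion of an \'etale $\OO_K[t_1,\dots,t_d]$-algebra with integral reduction, with $\sigma(t_i)=t_i^q$;
\item[(c)] the ring $\OO_\E$ attached to any frame.
\end{itemize}
Let $\mathfrak{a}$ be the kernel of the reduction modulo $\pi$ of a morphism of frames. If $\sum t^ia_i^q\in\mathfrak{a}$, then all $a_i$ lie in $\mathfrak{a}$. So $\mathfrak{a}=\mathfrak{a}^2$, and $\mathfrak{a}=0$. Hence the morphism extends to $\E\to\E'$, and base change preserves generic slopes.

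Fix a frame $R$ and a $\sigma$-module $M$ over $B$. Lattices and generic slopes are defined as before. We call a $B$-submodule $N\subset M$ a $\sigma$-submodule if $B\varphi(N)=N$.

\begin{lem}\label{lem:sub}
Let $N\subset M$ be a $B$-submodule. Assume either that $N\subset B\varphi(N)$, or that $\varphi(N)\subset N$ and $M/N$ is torsion-free. Then $N$ is a $\sigma$-submodule, and $N$ and $M/N$ are projective.
\end{lem}
\begin{proof}
We first show that a non-zero ideal $\mathfrak{b}\subset B$ with $\mathfrak{b}\subset B\sigma(\mathfrak{b})$ equals $B$. We have $B\sigma(\mathfrak{b})=\bigoplus t^i\sigma(\mathfrak{b})$, so each element of $\mathfrak{b}\cap R$ is $\sum t^i\sigma(a_i)$ with $a_i\in\mathfrak{b}\cap R$. The image of $\mathfrak{b}\cap R$ in the noetherian domain $R/\pi R$ is thus non-zero and equal to its square. It is therefore the unit ideal, and so is $\mathfrak{b}$.

Put $Q=M/N$, so that $\sigma^*Q\cong M/B\varphi(N)$. In the first case $Q$ surjects onto $\sigma^*Q$. Each Fitting ideal $\mathfrak{b}$ of $Q$ then satisfies $\mathfrak{b}\subset B\sigma(\mathfrak{b})$, so it is $0$ or $B$. Hence $Q$ is projective, and $Q\to\sigma^*Q$ is bijective by comparing ranks. In the second case $\sigma^*Q$ surjects onto $Q$. Since $\sigma$ is flat, $\sigma^*Q$ is torsion-free of the same rank as $Q$. So this surjection is bijective, and we are in the first case.
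\end{proof}

By the lemma and the flatness of $\sigma$, kernels and cokernels of morphisms of $\sigma$-modules are $\sigma$-modules.

\begin{dfn}
For $\mu\in\R$, let $P^\mu M$ be the smallest $\sigma$-submodule of $M$ such that all generic slopes of $M/P^\mu M$ are less than $\mu$.
\end{dfn}

It exists because $M/(N\cap N')$ embeds into $M/N\oplus M/N'$, and a proper $\sigma$-submodule has smaller rank. The filtration $P^\bullet M$ is decreasing. By minimality, every non-zero quotient of $P^\mu M$ has a generic slope $\ge\mu$.

\subsection{The operator $\Psi$}

Each $g\in M$ can be written uniquely as $g=\sum_{i\in\Delta}t^i\varphi(\psi_ig)$. The maps $\psi_i$ are additive, they commute with morphisms of $\sigma$-modules, and $\psi_i(\sigma(a)g)=a\psi_i(g)$ for $a\in B$. For an $R$-submodule $\Lambda\subset M$, we define the $R$-submodules
\[
\Psi\Lambda=\sum_{i\in\Delta}\psi_i(\Lambda),\qquad\Phi\Lambda=R\varphi(\Lambda)=\bigoplus_{i\in\Delta}t^i\varphi(\Lambda).
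\]
Then
\begin{equation}\label{eq:adj}
\Psi\Lambda\subset\Lambda'\iff\Lambda\subset\Phi\Lambda'.
\end{equation}
By \eqref{eq:adj}, $\Psi$ does not depend on the $t_i$, and if elements $g_j$ generate $\Lambda$, then the $\psi_ig_j$ generate $\Psi\Lambda$. Hence $\Psi$ preserves finite generation, and
\begin{equation}\label{eq:bc}
\Psi(R'\Lambda)=R'\Psi\Lambda\quad\text{in }B'\otimes_BM
\end{equation}
for a morphism of frames $R\to R'$. The operator $\Psi$ commutes with sums and with powers of $\pi$. It sends lattices to lattices, since $\psi_0\varphi=\mathrm{id}$.

\begin{lem}\label{lem:size}
Let $M\ne0$, $\nu=\lmax(M)$, and let $L$ be a lattice. There is $c\in\N$ such that, for all $k\in\N$, the module $q^{k\nu}\Psi^kL$ is contained in $\pi^{-c}L$ but not in $\pi^cL$.
\end{lem}
\begin{proof}
Since $M$ is projective and $\OO_\E\cap B=R$, the module $M\cap\OO_\E L$ is a lattice. By \eqref{eq:bc}, we may therefore assume $R=\OO_\E$. By \eqref{eq:adj}, the inclusion $\Psi^kL\subset\pi^aL$ is equivalent to $L\subset\pi^a\Phi^kL$. The latter can be tested over $\E^{\sigma,\ur}$. There we have $\Phi^kL\sim\bigoplus_sq^{ks}L_s$, with $L_s$ a lattice in the part of slope $s$. The assertion follows.
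\end{proof}

The proof of the next lemma is Gabber's, carried out modulo $\pi^N$.

\begin{lem}\label{lem:Gabber}
Let $\Theta=\pi^a\Psi^h$ with $a\in\Z$ and $h\ge1$, and let $L$ be a lattice with $\Theta L\subset L$. For every $N\ge1$, the decreasing sequence $E_k=\Theta^kL+\pi^NL$ is eventually constant.
\end{lem}
\begin{proof}
For a submodule $E\subset L$, put $\overline\Theta E=\Theta E+\pi^NL$. Then $E_{k+1}=\overline\Theta E_k$. If $b\in R$ is a $p^N$-th power, then $\sigma^h(b)\equiv b^{q^h}\bmod\pi^N$. Since $b\Theta E=\Theta(\sigma^h(b)E)$ and $q^h\ge2$, we get $b\overline\Theta E\subset\overline\Theta(b^2E)$. If moreover $bE_k\subset E_{k+1}$, then
\[
b^2E_k\subset bE_{k+1}\subset\overline\Theta(b^2E_k)\subset E_{k+2}.
\]
This has two consequences. First, $bE_{k+1}\subset E_{k+2}$, so the closed sets $Z_k=\mathrm{Supp}(E_k/E_{k+1})$ decrease. Second, by iterating $b^2E_k\subset\overline\Theta(b^2E_k)$, we get $b^2E_k\subset E_j$ for all $j\ge k$.

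Choose $k$ with $Z_j=Z_k$ for all $j\ge k$. Suppose that $Z_k\neq\emptyset$, and let $\mathfrak{p}$ be the generic point of one of its components. Choose $p^N$-th powers $b_1,\dots,b_n$ that annihilate $E_k/E_{k+1}$ and define $Z_k$. All $(E_j)_{\mathfrak{p}}$ with $j\ge k$ contain $(b_1^2,\dots,b_n^2)(E_k)_{\mathfrak{p}}$, which has finite colength in $(E_k)_{\mathfrak{p}}$. So they are eventually constant, which contradicts $\mathfrak{p}\in Z_j$.
\end{proof}

\begin{lem}\label{lem:nonzero}
Let $M\ne0$, $\nu=\lmax(M)$, and let $h\ge1$ satisfy $h\nu\in\Z$. There is a non-zero finitely generated $R$-submodule $\Lambda\subset M$ with $\Lambda\subset q^{h\nu}\Psi^h\Lambda$.
\end{lem}
\begin{proof}
Put $\Theta=q^{h\nu}\Psi^h$. By Lemma~\ref{lem:size}, the sum of all $\Theta$-iterates of a lattice is a lattice $L$, and $\Theta L\subset L$. Let $G_N$ be the eventual value of $\Theta^kL+\pi^NL$. Then
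\[
G_N=G_{N+1}+\pi^NL=\Theta G_N+\pi^NL.
\]
Put $\Lambda=\bigcap_NG_N$. Since $L$ is complete, the first equality gives $G_N=\Lambda+\pi^NL$ by successive approximation. The second one then gives $\Lambda\subset\Theta\Lambda+\pi^NL$ for all $N$. So $\Lambda\subset\Theta\Lambda$ by Krull's intersection theorem. By Lemma~\ref{lem:size}, $G_N\ne\pi^NL$ for large $N$, so $\Lambda\neq0$.
\end{proof}

\subsection{Asymptotics of $\Psi^kL$}

\begin{thm}\label{thm:lattice}
Let $\Sigma\subset\Q$ be a finite set containing the generic slopes of $M$. Let $L$ be a lattice of $M$, and let $L_\mu$ be a lattice of $P^\mu M$ for $\mu\in\Sigma$. Then
\[
\Psi^kL\sim\sum_{\mu\in\Sigma}q^{-k\mu}L_\mu\qquad(k\in\N).
\]
\end{thm}
\begin{proof}
The assertion does not depend on the choice of lattices. Fix $h\ge1$ with $h\Sigma\subset\Z$. Since $\Psi^jL$ is a lattice for $0\le j<h$, it suffices to treat the multiples of $h$.

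\emph{Upper bound.} Write $\Sigma=\{\mu_1<\dots<\mu_n\}$, $P_j=P^{\mu_j}M$ and $P_{n+1}=0$. Then $P_1=M$, and the generic slopes of $P_j/P_{j+1}$ are at most $\mu_j$. By Lemma~\ref{lem:size}, this quotient has a lattice stable under $q^{h\mu_j}\Psi^h$. Lift it to a lattice $L_j$ of $P_j$, and put $L_{n+1}=0$. After multiplying $L_2,L_3,\dots$ in turn by negative powers of $\pi$, we have
\[
\Psi^hL_j\subset q^{-h\mu_j}(L_j+L_{j+1})\qquad(1\le j\le n).
\]
Since $\mu_j<\mu_{j+1}$, the lattices $U_k=\sum_jq^{-hk\mu_j}L_j$ satisfy $\Psi^hU_k\subset U_{k+1}$. Thus $\Psi^{hk}U_0\subset U_k$.

\emph{Lower bound.} Fix $\mu\in\Sigma$, and put $P=P^\mu M$ and $\Theta=q^{h\mu}\Psi^h$. Let $\mathcal{F}$ be the set of finitely generated $R$-submodules $\Lambda\subset P$ with $\Lambda\subset\Theta\Lambda$. It suffices to show that $\mathcal{F}$ contains a lattice $\Lambda$ of $P$. Indeed, we can scale it so that $\Lambda\subset L$, and then $q^{-hk\mu}\Lambda\subset\Psi^{hk}L$ for all $k$.

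The set $\mathcal{F}$ is stable under finite sums, under multiplication by $\pi^{-1}$, and under $\Psi$. So its union $N$ is a $B$-submodule stable under the $\psi_i$. By Lemma~\ref{lem:sub}, it is a $\sigma$-submodule. As $B$ is noetherian, $\mathcal{F}$ contains a lattice $\Lambda_N$ of $N$.

Suppose $N\ne P$. Then $\nu=\lmax(P/N)$ belongs to $\Sigma$, and $\nu\ge\mu$. Lemma~\ref{lem:nonzero} gives a non-zero finitely generated $\overline\Lambda\subset P/N$ with
\[
\overline\Lambda\subset q^{h\nu}\Psi^h\overline\Lambda\subset\Theta\overline\Lambda.
\]
Lift it to a finitely generated $\Lambda\subset P$. Then $\Lambda\subset\Theta\Lambda+\pi^{-c}\Lambda_N$ for some $c$. Hence $\Lambda+\pi^{-c}\Lambda_N$ belongs to $\mathcal{F}$, although it is not contained in $N$. This contradiction proves $N=P$.
\end{proof}

\begin{cor}\label{cor:bc}
Let $R\to R'$ be a morphism of frames, and $M'=B'\otimes_BM$. Then $P^\mu M'=B'\otimes_BP^\mu M$ for all $\mu$.
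\end{cor}
\begin{proof}
Let $\Sigma$ be the set of generic slopes of $M$, which is also that of $M'$. It suffices to treat $\mu\in\Sigma$. Let $L'_\nu$ be a lattice of $P^\nu M'$. By \eqref{eq:bc} and Theorem~\ref{thm:lattice},
\[
\sum_{\nu\in\Sigma}q^{k(\mu-\nu)}R'L_\nu\sim\sum_{\nu\in\Sigma}q^{k(\mu-\nu)}L'_\nu.
\]
Modulo $P^\mu M'$, only the terms with $\nu<\mu$ remain on the right, and they tend to $0$ as $k\to\infty$. The left side contains $L_\mu$, so $L_\mu\subset P^\mu M'$. Reducing modulo $B'\otimes_BP^\mu M$ gives the other inclusion in the same way.
\end{proof}

\subsection{The PBQ filtration}\label{subsec:PBQ}

Frames of type (a) and (b) have the derivations $\partial_i=\partial/\partial t_i$, so we can speak of $(\sigma,\nabla)$-modules over $B$. Let $M$ be one. The submodule $P^\mu M$ need not be stable under the $\partial_i$.

\begin{dfn}
Let $F^\mu M$ be the $B$-submodule generated by all iterated derivatives of elements of $P^\mu M$. We put $\gr^\mu M=F^\mu M/F^{\mu+}M$.
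\end{dfn}

\begin{prop}\label{prop:F}
\leavevmode
\begin{enumerate}
\item $F^\mu M$ is the smallest $(\sigma,\nabla)$-submodule whose quotient has generic slopes $<\mu$. Consequently, $M/F^{\mu+}M$ is the largest quotient with generic slopes $\le\mu$, and it has the slope $\mu$ if and only if $\gr^\mu M\ne0$.
\item The formation of $F^\mu M$ commutes with base change by morphisms of frames that commute with the $\partial_i$.
\end{enumerate}
\end{prop}
\begin{proof}
The module $B\varphi(F^\mu M)$ is stable under the $\partial_i$ and contains $B\varphi(P^\mu M)=P^\mu M$. So it contains $F^\mu M$, and $F^\mu M$ is a $\sigma$-submodule by Lemma~\ref{lem:sub}. Now (i) follows from the minimality of $P^\mu M$, and (ii) from Corollary~\ref{cor:bc}.
\end{proof}

We will see that the non-zero $\gr^\mu M$ are PBQ. Thus $F^\bullet M$ is the PBQ filtration of \cite{CT2}, \cite{Tsu} and \cite{DAd}, in our setting and indexed by the highest slopes. In one variable, the passage between $K\ps x_0$ and $\E$ goes back to \cite{dJ} and \cite{CT2}.

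\section{Proof of Theorem~\ref{thm:diag}}\label{sec:diag}

In this section $R=\OO_K\ps x$, and $r$ is a real number. Fix $r_0\in(0,1]$ with $|\pi|e^{r_0}<1$.

\begin{lem}\label{lem:norm}
For $0<r\le r_0$ and $y_i\in K\{x\}$ $(i\in\Delta)$, we have
\[
\Bigl|\sum_ix^i\sigma(y_i)\Bigr|_{r/q}=\max_ie^{-|i|r/q}|y_i|_r.
\]
\end{lem}
\begin{proof}
For $\sigma=\sigma_0$ this holds because the summands have no monomial in common. In general,
\[
\sigma(y)-\sigma_0(y)=\sum_{n\ne0}(\sigma(x)-\sigma_0(x))^n\sigma_0(\partial^{[n]}y),
\]
and $|\partial^{[n]}y|_r\le e^{|n|r}|y|_r$. So $|\sigma(y)-\sigma_0(y)|_{r/q}\le|\pi|e^r|y|_r$, and replacing $\sigma_0$ by $\sigma$ does not change the norm of the sum.
\end{proof}

\begin{prop}\label{prop:diag}
Let $f=\sum_sf_s$ be the slope decomposition of a non-zero $f\in\Sol(M)$. Then $|f|_r\asymp r^{-\lambda(f)}$, where
\[
\lambda(f)=\max\{s+\mu;f_s(F^\mu M)\ne0\}\in\Q.
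\]
\end{prop}
\begin{proof}
For $g\in M$ we have
\begin{equation}\label{eq:Cartier}
f(g)=\sum_{i\in\Delta}x^i\sigma\bigl((\varphi^{-1}f)(\psi_ig)\bigr).
\end{equation}
By Lemma~\ref{lem:norm}, for any lattice $L$ and $r\le r_0$,
\[
e^{-dr}|(\varphi^{-1}f)(\Psi L)|_r\le|f(L)|_{r/q}\le|(\varphi^{-1}f)(\Psi L)|_r.
\]
We iterate this, noting that $\prod_{j\ge0}e^{-dr_0/q^j}>0$. With $\Sigma$ the set of generic slopes, Theorem~\ref{thm:lattice} gives
\[
|f(L)|_{r_0/q^k}\asymp|(\varphi^{-k}f)(\Psi^kL)|_{r_0}\asymp\max_{\mu\in\Sigma}q^{k\mu}|(\varphi^{-k}f)(L_\mu)|_{r_0}.
\]
A solution that vanishes on $L_\mu$ vanishes on $F^\mu M$. So $u\mapsto|u(L_\mu)|_{r_0}$ is a norm on the $\sigma$-module $\Sol(F^\mu M)$. Applying \eqref{eq:DM} to the restriction of $f$, we get $|f|_{r_0/q^k}\asymp q^{k\lambda(f)}$. Here we use that, for each $s$ with $f_s\ne0$, the largest $\mu$ with $f_s(F^\mu M)\ne0$ exists and lies in $\Sigma$. Since $|f|_r$ is monotone in $r$, the assertion follows.
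\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
A non-zero $f$ belongs to $\Sol_\lambda(M)$ if and only if $\lambda\ge\lambda(f)$. This proves (i). The inequality says that each $f_s$ vanishes on $F^{(\lambda-s)+}M$, so
\begin{equation}\label{eq:formula}
\Sol_\lambda(M)=\bigoplus_s\Sol(M/F^{(\lambda-s)+}M)_s.
\end{equation}
By Proposition~\ref{prop:F}~(i), this is (iii). By \eqref{eq:formula} and the exactness of $\Sol$, the multiset of breaks of $\Sol_\bullet(M)$ is
\begin{equation}\label{eq:breaks}
\coprod_\mu\{\mu+s;\ s\text{ a slope of }\Sol(\gr^\mu M)\}.
\end{equation}

Put $\nu=\lmax(M)$, so that $\gr^\nu M\neq0$ and $F^{\nu+}M=0$. We show that both conditions in (ii) are equivalent to $F^\nu M=M$. If $F^\nu M=M$, then \eqref{eq:formula} reads $\Sol_\lambda(M)=S_{\lambda-\nu}(\Sol(M))$. If not, the sum of the numbers \eqref{eq:breaks} is smaller than the sum of the breaks of $S_{\bullet-\nu}(\Sol(M))$, so the two filtrations differ.

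Next, put $K'=\E^{\sigma,\ur}$. The map $\tau:\OO_K\ps x\to\OO_{K'}\ps z$ is a morphism of frames, with $t'_i=x_i+z_i$, and it commutes with the derivations. Hence $F^\mu(\tau^*M)=\tau^*F^\mu M$. By \eqref{eq:formula} over $K'$,
\[
\Sol_0(\tau^*M)=\bigoplus_\mu\Sol\bigl(\tau^*(M/F^{\mu+}M)\bigr)_{-\mu}.
\]
For any $(\sigma,\nabla)$-module $Q$, reduction modulo $z$ identifies $\Sol(\tau^*Q)$ with the dual of $K'\otimes_\E Q_\E$ as a $\sigma$-module. By Proposition~\ref{prop:F}~(i), the summand of slope $-\mu$ is therefore non-zero exactly when $\gr^\mu M\ne0$. So $M$ is PBQ if and only if $F^\nu M=M$.
\end{proof}

\section{Growth for all polyradii}\label{sec:all}

Theorem~\ref{thm:all} concerns only the connection. By Lemma~\ref{lem:change}, we may and do assume $\sigma=\sigma_0$ in this section.

\subsection{Estimation of coefficients}

No connection is needed in this subsection. Let $M$ be a $\sigma$-module over $B=K\ps x_0$.

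\begin{construction}\label{const:T}
There is a unique $B$-linear, $\varphi$-equivariant map $T:M\to K\ps x\otimes_KM_0$ lifting the projection $M\to M_0$. Indeed, let $A$ be the matrix of $\varphi$ on a basis of the free module $K\ps x\otimes_BM$. We have to solve $U=A^{-1}\sigma(U)A(0)$ with $U(0)=1$, and the right side is a contraction for the $x$-adic topology. A comparison of $x$-adic orders also shows that $T$ is functorial in $M$.

For $\ell\in M_0^\vee$, we put $f_\ell=(1\otimes\ell)T:M\to K\ps x$. Then \eqref{eq:Cartier} holds with $f_\ell$ and $f_{\varphi^{-1}\ell}$ in place of $f$ and $\varphi^{-1}f$. If $M$ is a $(\sigma,\nabla)$-module, then $f_\ell$ is the solution \eqref{eq:Taylor}, by the uniqueness of $T$.
\end{construction}

Let $\rho_j$ denote reduction modulo $x_j$. It is an exact functor from $\sigma$-modules in the variables $x_1,\dots,x_j$ to $\sigma$-modules in $x_1,\dots,x_{j-1}$. It is compatible with $T$, and it maps lattices onto lattices. Let $\Sigma$ be the set of all generic slopes of the modules $M/(x_{j+1},\dots,x_d)M$, $1\le j\le d$. For $\bm\mu\in\Sigma^d$, we obtain a $\sigma$-submodule
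\[
W_{\bm\mu}=\rho_1P^{\mu_1}\rho_2P^{\mu_2}\cdots\rho_dP^{\mu_d}M\subset M_0.
\]
It equals $M_0$ if all $\mu_j$ are minimal in $\Sigma$. For $m\in\N^d$, put
\[
\Bigl\|\sum a_nx^n\Bigr\|_m=\max\{|a_n|;n_i<q^{m_i}\text{ for all }i\},
\]
and let $\|f_\ell(\Lambda)\|_m$ be the supremum of $\|f_\ell(g)\|_m$ over $g\in\Lambda$. We write $\one_I\in\N^d$ for the indicator vector of $I$, and $\one=(1,\dots,1)$.

\begin{prop}\label{prop:box}
Let $L$ be a lattice, and let $\ell=\sum_s\ell_s$ be the slope decomposition of a non-zero $\ell\in M_0^\vee$. Uniformly for integers $m_1\ge\dots\ge m_d\ge m_{d+1}=0$,
\begin{equation}\label{eq:box}
\log_q\|f_\ell(L)\|_m=\max_{\ell_s(W_{\bm\mu})\ne0}\Bigl\{sm_1+\sum_{j=1}^d\mu_j(m_j-m_{j+1})\Bigr\}+O(1).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:Cartier}, we have $\|f_\ell(\Lambda)\|_{m+\one}=\|f_{\varphi^{-1}\ell}(\Psi\Lambda)\|_m$ for any $m$ and any lattice $\Lambda$. If $m_d=0$, then $\|f_\ell(\Lambda)\|_m=\|f_\ell(\rho_d\Lambda)\|_{(m_1,\dots,m_{d-1})}$. Put $k_j=m_j-m_{j+1}$. Using the two identities alternately, we get
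\[
\|f_\ell(L)\|_m=\bigl|(\varphi^{-m_1}\ell)(\rho_1\Psi^{k_1}\rho_2\Psi^{k_2}\cdots\rho_d\Psi^{k_d}L)\bigr|.
\]
The operators $\Psi$ and $\rho_j$ commute with sums and with powers of $\pi$. We apply Theorem~\ref{thm:lattice} first to $M$, then to each $\rho_dP^{\mu_d}M$, and so on. Only finitely many modules occur, so
\[
\rho_1\Psi^{k_1}\cdots\rho_d\Psi^{k_d}L\sim\sum_{\bm\mu\in\Sigma^d}q^{-\sum_jk_j\mu_j}L_{\bm\mu}
\]
uniformly in $(k_1,\dots,k_d)$, where $L_{\bm\mu}$ is a lattice of $W_{\bm\mu}$. It remains to apply \eqref{eq:DM} to the restriction of $\ell$ to each $W_{\bm\mu}$.
\end{proof}

\begin{prop}\label{prop:shape}
For $\ell\ne0$, there is a non-empty finite set $\mathcal{C}$ of families $(c_I)_I$ in $\Q_{\ge0}$ such that
\begin{equation}\label{eq:H}
\log_q\|f_\ell(L)\|_m=H(m)+O(1)\text{ on }\N^d,\qquad H(m)=\max_{c\in\mathcal{C}}\sum_Ic_I\min_{i\in I}m_i.
\end{equation}
Moreover, $|f_\ell|_r\asymp\max_{c\in\mathcal{C}}\prod_Ir_I^{-c_I}$.
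\end{prop}
\begin{proof}
Put $h(m)=\log_q\|f_\ell(L)\|_m$. This function is non-decreasing in each $m_i$. Let $C$ be the real cone $m_1\ge\dots\ge m_d\ge0$. In \eqref{eq:box}, we may keep only those linear forms that attain the maximum on a non-empty open subset of $C$.

Let $\sum_jc_jm_j$ be one of them. Its coefficients are rational. Choose two rational points in the interior of that open subset which differ only in the $j$-th coordinate. Comparing $h$ at their large integral multiples, we find $c_j\ge0$. Now let $m\in\N^d$ be arbitrary, and put $m'_j=\min\{m_1,\dots,m_j\}$. Then $m'\in C$ and $m'\le m$, so
\[
h(m)\ge h(m')\ge\sum_jc_j\min\{m_1,\dots,m_j\}-O(1).
\]
Thus each of these sums is a lower bound for $h$ on all of $\N^d$, and their maximum equals $h$ on $C\cap\N^d$, both up to $O(1)$. Collecting them for all orderings of the variables gives \eqref{eq:H}.

For $r\in(0,1]^d$, define $m\in\N^d$ by $q^{-m_i-1}<r_i\le q^{-m_i}$. Clearly $|f_\ell|_r\ge e^{-d}q^{h(m)}$. Given $n\in\N^d$, let $j\in\N$ be minimal such that $n_i<q^{m_i+j}$ for all $i$. If $j\ge1$, then $n\cdot r\ge q^{j-2}$. Hence
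\[
|f_\ell|_r\le\max\Bigl\{q^{h(m)},\ \sup_{j\ge1}e^{-q^{j-2}}q^{h(m+j\one)}\Bigr\}=O(q^{H(m)}),
\]
because $H(m+j\one)-H(m)=O(j)$ uniformly in $m$. Finally, $q^{\min_{i\in I}m_i}\asymp r_I^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

(i) For solutions, this is Proposition~\ref{prop:shape}. Let $y=f(g)\ne0$ be a component. The $(\sigma,\nabla)$-module $M'=M\otimes_K\Sol(M)$ has the solution $\ev:g'\otimes f'\mapsto f'(g')$, and $\ev\circ\varphi=\sigma\circ\ev$. Consider the $B$-submodule
\[
N=\{u\in M';|\ev(u)|_r=O(|y|_r)\text{ on }(0,1]^d\}.
\]
The quotient $M'/N$ is torsion-free, since the Gauss norms are multiplicative and $|b|_r\asymp1$ for non-zero $b\in B$. For $w\in K\{x\}$, we have $|\sigma(w)|_r=|w|_{qr}\le|w|_r$ and $|\partial_iw|_r\le e|w|_r$. So $N$ is stable under $\varphi$ and the $\partial_i$. By Lemma~\ref{lem:sub}, it is a $(\sigma,\nabla)$-module. It is finitely generated and contains $g\otimes f$, so the solution $\ev|_N$ has norm $\asymp|y|_r$. We conclude by the case of solutions.

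\medskip
(ii) The components of the solutions of all $(\sigma,\nabla)$-modules form a $\sigma$-stable $B$-algebra $\mathcal{A}$, as one sees from direct sums and tensor products. Let $b\ge1$ be a common denominator of the $c_I$ for $c\in\mathcal{C}$. Put $x^I=\prod_{i\in I}x_i$, and consider the logarithm of Lubin-Tate type
\[
w_I=\sum_{k\ge0}q^{-k}(x^I)^{q^{bk}}.
\]
Then $|w_I|_r\asymp r_I^{-1/b}$, $\partial_iw_I\in B$, and $\sigma^b(w_I)=q(w_I-x^I)$. These relations define a $(\sigma,\nabla)$-module, free on $b+1$ symbols that stand for $1,w_I,\dots,\sigma^{b-1}(w_I)$. Hence $w_I\in\mathcal{A}$. Write $\mathcal{C}=\{c^{(1)},\dots,c^{(n)}\}$ and choose $N$ with $q^N>n$. The element
\[
y=\sum_{j=1}^nx_1^j\,\sigma^N\Bigl(\prod_Iw_I^{bc_I^{(j)}}\Bigr)\in\mathcal{A}
\]
satisfies \eqref{eq:shape}, because its summands have no monomial in common.

\medskip
(iii) Let $f\ne0$, and let $H$ be as in \eqref{eq:H}. Since $H$ is homogeneous, $f\in\Sol_{\bm\lambda}(M)$ if and only if
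\[
\sum_Jc_J\min_{i\in J}m_i\le\sum_i\lambda_im_i\qquad\text{for all }c\in\mathcal{C},\ m\in\N^d.
\]
Both sides are linear on each cone defined by an ordering of the $m_i$, and these cones are generated by vectors $\one_I$. So the condition says that $H(\one_I)\le\sum_{i\in I}\lambda_i$ for all $I$. Now $\|f(L)\|_{k\one_I}$ is the seminorm of $f_I$ with index $(k,\dots,k)$. By Proposition~\ref{prop:shape} for $M_I$, we get $|f_I|_{(r,\dots,r)}\asymp r^{-H(\one_I)}$. This proves (iii).\qed

\medskip
The same argument applies to any $y$ satisfying \eqref{eq:shape}. It shows that $|y|_r=O(\prod r_i^{-\lambda_i})$ exactly on the closed rational polyhedron defined by $\sum_{i\in I}\lambda_i\ge\max_{c\in\mathcal{C}}\sum_{J\subset I}c_J$ for all $I$.

\subsection{Differential equations with nilpotent singularities}\label{subsec:nil}

A log $(\sigma,\nabla)$-module is a $\sigma$-module $M$ over $K\ps x_0$ with commuting $K$-linear operators $\theta_i$ that satisfy the Leibniz rule for $x_i\partial_i$ and $\theta_i\varphi=q\varphi\theta_i$. Its solutions take values in $K\{x\}[\log x_1,\dots,\log x_d]$, where $\sigma(\log x_i)=q\log x_i$. Following \cite{Ohk}, we put
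\[
\Bigl|\sum_\alpha y_\alpha(\log x)^\alpha\Bigr|_r=\max_\alpha|y_\alpha|_r\prod_ir_i^{-\alpha_i}.
\]
Since $\tau(x_i)$ is a unit, $\tau^*M$ is an ordinary $(\sigma,\nabla)$-module, and the PBQ condition makes sense.

\begin{thm}
Theorem~\ref{thm:diag} holds for log $(\sigma,\nabla)$-modules, and their non-zero solutions satisfy \eqref{eq:shape}.
\end{thm}
\begin{proof}
Let $N_i$ be the operator induced by $\theta_i$ on $M_0$. It lowers slopes by $1$, so it is nilpotent. The map $D=T\theta_i-(x_i\partial_i+N_i)T$ is $B$-linear, vanishes modulo $x$, and satisfies $D\varphi=q\varphi D$. Comparing $x$-adic orders gives $D=0$. Hence the solutions are the maps
\[
f=\sum_\alpha f_{\ell N^\alpha}\frac{(\log x)^\alpha}{\alpha!}\qquad(\ell\in M_0^\vee),
\]
and $\ell\mapsto f$ commutes with $\varphi$. Proposition~\ref{prop:shape} now gives \eqref{eq:shape}.

Take $m=k\one$ in \eqref{eq:box}. We find that $|f_\ell|_{(r,\dots,r)}\asymp r^{-\lambda}$, where $\lambda$ is the largest $s+\mu$ such that $\ell_s$ does not vanish on $(P^\mu M)_0$. The form $\ell_sN^\alpha$ has slope $s-|\alpha|$, while $(\log x)^\alpha$ contributes $r^{-|\alpha|}$. So the exponent of $f$ is the largest $s+\mu$ such that some $\ell_sN^\alpha$ does not vanish on $(P^\mu M)_0$. By the functoriality of $T$, this condition means $f_s(P^\mu M)\ne0$.

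Define $F^\mu M$ using the $\theta_i$ in place of the $\partial_i$. We have just proved Proposition~\ref{prop:diag} for $M$. The proof of Proposition~\ref{prop:F}~(i) is unchanged, and $F^\mu(\tau^*M)=\tau^*F^\mu M$ by Corollary~\ref{cor:bc}, because the $\tau(x_i)$ are units. The proof of Theorem~\ref{thm:diag} then applies as it stands.
\end{proof}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

The variety $X$ is covered by open sets $\mathrm{Spec}\,R/\pi R$ with $R$ a frame of type (b). On such a set, convergent $F$-isocrystals are the same as $(\sigma,\nabla)$-modules over $B$ (see \cite[\S~2]{Notes}). Let $M$ be the module given by $\M$.

\begin{construction}\label{const:disc}
For $\xi\in\mathrm{Spec}\,R/\pi R$, put $K_\xi=K\otimes_{W(k_K)}W(k(\xi)^{\alg})$, and let $a_i$ be the Teichm\"uller lift of $t_i(\xi)$. By \'etaleness, the map $R\to k(\xi)^{\alg}$ lifts uniquely to a homomorphism
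\[
\tau_\xi:R\to\OO_{K_\xi}\ps z,\qquad t_i\mapsto a_i+z_i.
\]
With $\sigma(z_i)=(a_i+z_i)^q-a_i^q$, it is a morphism of frames, and it commutes with the derivations. We put $M_\xi=\tau_\xi^*M$. The fiber of $M_\xi$ at $z=0$ is the fiber of $\M$ at $\xi$. So the slopes of $\Sol(M_\xi)$ are the negatives of the Frobenius slopes of $\M$ at $\xi$.
\end{construction}

We use the theorems of Grothendieck-Katz and de Jong-Oort in the following form (\cite[Theorem~3.12]{Notes}). For a convergent $F$-isocrystal on $X$, the function $\NP_F$ is upper semicontinuous with constant endpoints, and the locus where it differs from its generic value is empty or of pure codimension one. The reference takes $K=W(k_K)[p^{-1}]$ and $q=p$. To reduce to that case, restrict scalars and take the direct sum of the pull-backs by the $p^j$-th power maps for $0\le j<\log_pq$. This multiplies all multiplicities by the same constant.

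\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i) By Proposition~\ref{prop:F}~(i), $F^\mu M$ is the smallest sub-$F$-isocrystal whose quotient has generic slopes $<\mu$. So it does not depend on the frame. By Proposition~\ref{prop:F}~(ii), it commutes with restriction to smaller affine open sets. Hence these submodules glue to $F^\mu\M$. By the same proposition, $F^\mu(M_\xi)=(F^\mu\M)_\xi$ for all $\xi$. Now (i) follows from \eqref{eq:breaks}.

(ii) For multisets $A,A'$ of the same size, write $A'\preceq A$ if the polygon of $A'$ lies on or above that of $A$, with the same endpoints. By the Hardy-Littlewood-P\'olya inequality, this holds if and only if $\sum_{a\in A'}\phi(a)\le\sum_{a\in A}\phi(a)$ for all convex $\phi:\R\to\R$. In that case, equality for $\phi(a)=a^2$ forces $A'=A$. In particular, $\preceq$ is preserved by unions and by the maps $a\mapsto\mu-a$. The first assertion thus follows from (i) and the semicontinuity of the Frobenius polygon of each $\gr^\mu\M$.

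Next, sum over the pairs $(\mu,a)$ that occur in (i) at a point $\xi$:
\[
\sum(\mu-a)^2-\sum a^2=\sum\mu^2-2\sum\mu a.
\]
The right side is independent of $\xi$, because the Frobenius polygon of each $\gr^\mu\M$ has constant endpoints. So the sum of the squared slopes drops by the same amount for $\NP_{\log}$ and for $\NP_F$ when we pass from $\xi$ to $\xi'$. This proves the second assertion.

(iii) The Frobenius polygons of the $\gr^\mu\M$ are constructible functions, hence so is $\NP_{\log}$ by (i). By (ii), the functions $\NP_{\log}$ and $\NP_F$ differ from their generic values on the same locus.

(iv) If $\M$ is irreducible, then $F^\bullet\M$ has a single break, and so has every $F^\bullet M_\xi$. We showed in \S~\ref{sec:diag} that this is the PBQ condition.
\end{proof}

\section{Appendix: an irrational break over $\mathbb{C}_p$}

Take $d=1$, $q=p$ and $K=\mathbb{C}_p$. Let $\sigma$ be an isometric automorphism of $K$ lifting the $p$-th power map, and put $\sigma(x)=x^p$. The definitions of $(\sigma,\nabla)$-modules over $K\ps x_0$ and of $\Sol_\lambda$ still make sense. The value group of $K$ is $p^\Q$, but the breaks need not be rational.

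\begin{prop}
For every real number $\theta$ with $0<\theta<1/2$, there is a free $(\sigma,\nabla)$-module $M$ of rank $2$ over $\mathbb{C}_p\ps x_0$ such that $\theta$ is a break of $\Sol_\bullet(M)$.
\end{prop}
\begin{proof}
Choose $a=\sum_{n\ge1}a_nx^n$ with $\sup|a_n|=p^\theta$, and put
\[
C=\begin{pmatrix}a&1\\1&0\end{pmatrix}.
\]
Both $C$ and $C^{-1}$ have supremum norm $p^\theta$. Since $p^{2\theta-1}<1$, the contraction principle gives a matrix $G$ over $K\ps x_0$ with
\[
G=C'C^{-1}+px^{p-1}C\sigma(G)C^{-1}.
\]
This equation says that $\varphi(e)=C^{-1}e$ and $\partial e=Ge$ define a $(\sigma,\nabla)$-module $M$ with basis $e={}^t(e_1,e_2)$.

By $x$-adic iteration, there is a unique $y\in1+xK\ps x$ with $y=a\sigma(y)+\sigma^2(y)$. The column $Y={}^t(y,\sigma(y))$ satisfies $Y=C\sigma(Y)$. Hence $Z=Y'-GY$ satisfies $Z=px^{p-1}C\sigma(Z)$, which forces $Z=0$. So $e\mapsto Y$ is a solution of $M$, and its norm is $|y|_r$.

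The equation for $y$ gives $\|y\|_{m+1}\le p^\theta\|y\|_m$. So the $n$-th coefficient of $y$ has absolute value $O(n^\theta)$, and $|y|_r=O(r^{-\theta})$. On the other hand, $|\sigma^2(y)|_r\le|\sigma(y)|_r=|y|_{pr}$. Therefore $|y|_r=|a|_r|y|_{pr}$ whenever $|a|_r>1$. Since $|a|_r\to p^\theta$ as $r\to0$, the series $y$ does not have log-growth $\lambda$ for any $\lambda<\theta$.
\end{proof}

\end{document}
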